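\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lproe}{\mathrm{B}^p_u}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title[Embeddings of $\ell_p$ uniform Roe algebras]{A short proof of the embedding theorem for $\ell_p$ uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B. M. Braga and A. Vignati showed that, in the absence of noncompact ghost idempotents, a compact preserving embedding between $\ell_p$ uniform Roe algebras yields injective coarse maps defined on the pieces of a finite partition. We give a short self-contained proof which works with single matrix entries. It uses no reduction to strongly continuous maps, no coronas, no Baire category and no cotype. The same tools give their results on hereditary embeddings and on isomorphisms, without property A.
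\end{abstract}

\maketitle

\section{Introduction}

For a metric space $X$ and $p\in[1,\infty)$, the $\ell_p$ uniform Roe algebra $\lproe(X)$ consists of the norm limits of operators on $\ell_p(X)$ whose matrices are supported within bounded distance of the diagonal (Section~\ref{SecPrelim} contains all definitions). The case $p=2$ goes back to J. Roe (see \cite{Roe}). The question of how much of the geometry of $X$ can be recovered from the algebra was taken up by J. \v{S}pakula and R. Willett in \cite{SW} and, for isometric isomorphisms and $p\neq2$, by Y. Chung and K. Li in \cite{CL}.

The subject of this paper is the following result of B. M. Braga and A. Vignati (\cite[Theorem 1.1]{BV}).

\begin{theorem}\label{ThmMain}
Fix $p\in[1,\infty)$ and uniformly locally finite metric spaces $X$ and $Y$ such that $\lproe(Y)$ has no noncompact ghost idempotents. Suppose that $\Phi\colon\lproe(X)\to\lproe(Y)$ is a bounded homomorphism which is injective and compact preserving. Then $X$ is a disjoint union of finitely many sets, each of which admits an injective coarse map into $Y$.
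\end{theorem}

The proof in \cite{BV} is modelled on the one given by B. M. Braga, I. Farah and A. Vignati for $^*$-homomorphisms (\cite[Theorem 1.2]{BFV}), and we know of no other. Most of the work goes into two regularity statements. The first (\cite[Theorem 3.6]{BV}) cuts $\Phi$ down by an idempotent to a strongly continuous map. The idempotent is constructed using cotype. To see that it lies in $\lproe(Y)$, one passes to the uniform Roe coronas and applies a result on liftings over nonmeager ideals adapted from \cite{BFVcor}. The second (\cite[Proposition 2.6]{BV}) says that the new map is coarse-like. It rests on an $\ell_p$ version of the uniform approximation lemma \cite[Lemma 4.9]{BF}, a Baire category argument which is still in use in later work such as \cite{BBFKVW} and \cite{ZhangEmb}.

We need neither statement. Each matrix entry of $\Phi(a)$ is a bounded functional of $a\in\ell_\infty(X)$, and there are only countably many entries. By a classical counting argument, there is an infinite set of coordinates on which all these functionals are given by absolutely convergent series (Lemma~\ref{LemWhitley}). This is far less than strong continuity. It is enough, because the two steps that call for continuity are proofs by contradiction in which one is free to pass to a subsequence. The outline of \cite{BFV,BV} is kept: we select a large entry of each $\Phi(e_{xx})$, and then partition $X$ using a bounded subset of a finite dimensional space.

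With a little more work, the method also covers the other theorems stated in the introduction of \cite{BV}.

\begin{theorem}\label{ThmHer}
For $p$, $X$ and $Y$ as in Theorem~\ref{ThmMain}, these conditions are equivalent.
\begin{enumerate}
\item There is an injective coarse embedding $X\to Y$.
\item $\lproe(X)$ is isometrically isomorphic to a hereditary Banach subalgebra of $\lproe(Y)$.
\item $\lproe(X)$ is isomorphic to a hereditary Banach subalgebra of $\lproe(Y)$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.2]{BV}. It also contains \cite[Theorem 1.4]{BV}, since property A rules out noncompact ghosts (\cite[Proposition 2.4]{BV}). For isomorphisms no hypothesis on ghosts is needed; compare the next result with \cite[Corollary 1.3 and Theorem 1.5]{BV}.

\begin{theorem}\label{ThmIso}
For $p\in[1,\infty)$ and arbitrary uniformly locally finite metric spaces $X$ and $Y$, these conditions are equivalent.
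\begin{enumerate}
\item There is a bijective coarse equivalence $X\to Y$.
\item The Banach algebras $\lproe(X)$ and $\lproe(Y)$ are isometrically isomorphic.
\item The Banach algebras $\lproe(X)$ and $\lproe(Y)$ are isomorphic.
\end{enumerate}
\end{theorem}

For $p=2$ and $^*$-homomorphisms, Theorem~\ref{ThmHer} is due to T. Zhang, who also showed that it fails without an assumption on ghosts (\cite{ZhangEmb}). In the same setting Theorem~\ref{ThmIso} is due to A. Vignati (\cite{Vig}), coarse equivalence having been obtained in \cite{BBFKVW}. For $p\neq2$, the equivalence of its first two items is in \cite{CL}. Theorems~\ref{ThmHer} and~\ref{ThmIso} are proved in \S\ref{SubHer} and \S\ref{SubInj}, and nothing in those subsections is used for Theorem~\ref{ThmMain}.

\section{Preliminaries}\label{SecPrelim}

Throughout, $p\in[1,\infty)$, and $(X,d)$ and $(Y,\partial)$ are nonempty \emph{uniformly locally finite} metric spaces. For $X$ this means that, for each $r\geq0$, the supremum $N_X(r)$ of the cardinalities of the closed balls of radius $r$ is finite. Such spaces are countable.

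A map $f\colon X\to Y$ is \emph{coarse} if for every $r$ there is $s$ such that $d(x,x')\leq r$ implies $\partial(f(x),f(x'))\leq s$. It is a \emph{coarse embedding} if, in addition, for every $s$ there is $r$ such that $\partial(f(x),f(x'))\leq s$ implies $d(x,x')\leq r$. A \emph{bijective coarse equivalence} is a bijective coarse embedding. Maps $f,g\colon X\to Y$ are \emph{close} if $x\mapsto\partial(f(x),g(x))$ is bounded.

Let $(\delta_x)_{x\in X}$ be the standard basis of $\ell_p(X)$. The entries of $a\in\cB(\ell_p(X))$ are the numbers $a(x,x')=(a\delta_{x'})(x)$. The matrix unit $e_{xx'}$ has entry $1$ at $(x,x')$ and $0$ elsewhere,\footnote{In \cite{BV} the two indices are written in the opposite order.} so $e_{xx'}e_{x'x''}=e_{xx''}$. We let $\ell_\infty(X)$ act by multiplication and write $\chi_A$ for the indicator function of $A$. A homomorphism is a linear multiplicative map, not necessarily unital. It is \emph{compact preserving} if it takes compact operators to compact operators.

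\begin{definition}
A matrix $a$ indexed by $X\times X$ has \emph{propagation at most $r$} if $a(x,x')=0$ whenever $d(x,x')>r$. The norm closure in $\cB(\ell_p(X))$ of the operators of finite propagation is denoted by $\lproe(X)$. An element $a\in\lproe(X)$ is a \emph{ghost} if for every $\eta>0$ there is a finite $F\subseteq X$ with $|a(x,x')|<\eta$ for all $x,x'\notin F$.
\end{definition}

We use three standard facts.
\begin{itemize}
\item[(F1)] A matrix of propagation at most $r$ whose entries have modulus at most $1$ defines an operator of norm at most $N_X(r)$. To see this, sum $|(a\xi)(x)|^p\leq N_X(r)^{p-1}\sum_{d(x,x')\leq r}|\xi(x')|^p$ over $x$.
\item[(F2)] If $b\in\lproe(Y)$ and $C,D\subseteq Y$, then $\|\chi_Cb\chi_D\|\to0$ as $\partial(C,D)\to\infty$. In particular, $b(y,z)\to0$ as $\partial(y,z)\to\infty$. This is clear when $b$ has finite propagation, and it passes to norm limits.
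\item[(F3)] If $a$ is compact, then $\|\chi_Fa-a\|\to0$ along the finite sets $F$, because $\chi_F\to1$ uniformly on compact sets. So the compact elements of $\lproe(X)$ are ghosts. A compact idempotent has finite rank, since it is the identity on its range.
\end{itemize}

\subsection{Functionals on $\ell_\infty$}
Let $e_n$ be the $n$th unit vector of $\ell_\infty=\ell_\infty(\N)$. For $M\subseteq\N$, we identify $\ell_\infty(M)$ with the sequences supported in $M$. If $\mu$ is a bounded functional on $\ell_\infty$ (or on $\ell_\infty(X)$) and the $a_i$ are disjointly supported contractions, then
\begin{equation}\label{EqSum}
\sum_i|\mu(a_i)|\leq\|\mu\|,
\end{equation}
as one sees by evaluating $\mu$ at finite sums $\sum_i\lambda_ia_i$ with suitable $|\lambda_i|=1$.

The next lemma is the argument by which R. Whitley proved that $c_0$ is not complemented in $\ell_\infty$ (\cite{Whitley}; see \cite{Kalton} for its use with spaces of operators). Almost disjoint families occur in \cite{BFV,BV} as well, where they are used to verify the hypothesis of the lifting result mentioned above.

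\begin{lemma}\label{LemWhitley}
For every countable set $S$ of bounded functionals on $\ell_\infty$ there is an infinite $M\subseteq\N$ such that
\[
\mu(a)=\sum_{n\in M}a(n)\mu(e_n)\quad\text{for all }\mu\in S\text{ and }a\in\ell_\infty(M).
\]
\end{lemma}

\begin{proof}
Let $(M_t)_{t\in\mathbb R}$ be infinite subsets of $\N$ with pairwise finite intersections: identify $\N$ with $\mathbb Q$, and let $M_t$ consist of the terms of a strictly increasing sequence of rationals with limit $t$.

Fix $\mu\in S$. By \eqref{EqSum}, $\nu(a)=\mu(a)-\sum_na(n)\mu(e_n)$ defines a bounded functional, and it vanishes on finitely supported sequences. Take distinct $t_1,\dots,t_k$ and contractions $a_i\in\ell_\infty(M_{t_i})$. Setting finitely many coordinates to zero makes their supports disjoint and does not change the numbers $\nu(a_i)$. So $\sum_i|\nu(a_i)|\leq\|\nu\|$, that is,
\[
\sum_{t\in\mathbb R}\|\nu\restriction\ell_\infty(M_t)\|\leq\|\nu\|.
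\]
Hence $\nu$ vanishes on $\ell_\infty(M_t)$ for all but countably many $t$. As $S$ is countable, some $M=M_t$ works for every $\mu\in S$.
\end{proof}

By \emph{random signs on} a countable set $M$ we mean a random element $\eps$ of $\ell_\infty(M)$ whose coordinates $\eps_n$ are independent and uniform on $\{-1,1\}$. Expectation is denoted by $\E$. The following special case of Phillips' lemma (\cite{Phillips}) is now immediate.

\begin{lemma}\label{LemPhillips}
If $(\mu_n)_n$ is a bounded sequence of functionals on $\ell_\infty$ and $\mu_n(a)\to0$ for every $a\in\ell_\infty$, then $\inf_n|\mu_n(e_n)|=0$.
\end{lemma}

\begin{proof}
Let $M$ be given by Lemma~\ref{LemWhitley} for $\{\mu_n\mid n\in\N\}$, and let $\eps$ be random signs on $M$. Then $\mu_n(\eps)=\sum_{k\in M}\eps_k\mu_n(e_k)$, a series which converges uniformly in $\eps$. So $\mu_n(\eps)$ is measurable, and $\mu_n(e_n)=\E[\eps_n\mu_n(\eps)]$ for $n\in M$. By dominated convergence, this tends to $0$ along $M$.
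\end{proof}

\section{Embeddings}\label{SecEmb}

We first prove Theorem~\ref{ThmMain}. Hereditary ranges are treated in \S\ref{SubHer}, and injectivity in \S\ref{SubInj}. Given $\Phi\colon\lproe(X)\to\lproe(Y)$, we write
\[
P_x=\Phi(e_{xx}).
\]

The first lemma takes the place of the coarse-like property. Statements of this kind go back to \cite[Lemma 3.2]{SW}. Here the map is only assumed to be linear and bounded.

\begin{lemma}\label{LemControl}
Let $\Phi\colon\lproe(X)\to\lproe(Y)$ be a bounded linear map, $r\geq0$ and $\delta>0$. Then there is $s$ such that
\[
d(x,x')\leq r\ \text{ and }\ |\Phi(e_{xx'})(y,z)|\geq\delta\quad\text{imply}\quad\partial(y,z)\leq s.
\]
\end{lemma}

\begin{proof}
If not, there are $x_n,x_n',y_n,z_n$ satisfying the two hypotheses, with $\partial(y_n,z_n)\to\infty$. By (F2) applied to $\Phi(e_{xx'})$, no pair $(x,x')$ occurs infinitely often among the $(x_n,x_n')$. So we may take these pairs to be distinct. For $a\in\ell_\infty$, let $Ta$ be the matrix with entry $a(n)$ at $(x_n,x_n')$ for each $n$, and $0$ elsewhere. By (F1), $T\colon\ell_\infty\to\lproe(X)$ is bounded. The functionals
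\[
\mu_n(a)=\Phi(Ta)(y_n,z_n)
\]
are uniformly bounded, and they tend to $0$ pointwise by (F2). Since $|\mu_n(e_n)|\geq\delta$ for all $n$, this contradicts Lemma~\ref{LemPhillips}.
\end{proof}

The idea of summing idempotents with small entries to a ghost comes from \cite[\S6]{BF}. The next lemma is \cite[Lemma 3.1]{BV} without the assumption of strong continuity.

\begin{lemma}\label{LemGhost}
Suppose that $\lproe(Y)$ has no noncompact ghost idempotents. Let $\Phi\colon\lproe(X)\to\lproe(Y)$ be a bounded homomorphism such that every $P_x$ is nonzero and compact. Then there are $\delta>0$ and $f,g\colon X\to Y$ with
\begin{equation}\label{EqLarge}
|P_x(g(x),f(x))|\geq\delta\quad\text{for all }x\in X.\tag{$*$}
\end{equation}
\end{lemma}

\begin{proof}
The numbers $\sup_{y,z}|P_x(y,z)|$ are positive, and we must show that their infimum is positive. If it is not, there are distinct points $x_n$ such that all entries of $P_{x_n}$ have modulus at most $2^{-n}$. Identify $\ell_\infty$ with $\ell_\infty(\{x_n\mid n\in\N\})$, and apply Lemma~\ref{LemWhitley} to the functionals $a\mapsto\Phi(a)(y,z)$, for $y,z\in Y$. We get an infinite $M\subseteq\N$ such that the idempotent $Q=\Phi(\chi_{\{x_n\mid n\in M\}})\in\lproe(Y)$ satisfies
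\[
Q(y,z)=\sum_{n\in M}P_{x_n}(y,z)\quad\text{for all }y,z\in Y.
\]
For each $k$, the entries of $Q$ are therefore within $2^{-k}$ of those of the compact operator $\sum_{n\in M,\,n\leq k}P_{x_n}$. By (F3), $Q$ is a ghost. But the range of $Q$ contains the ranges of the $P_{x_n}$, for $n\in M$, and these are nonzero idempotents whose pairwise products vanish. So $Q$ has infinite rank and is not compact, contrary to the hypothesis.
\end{proof}

Compare the following with \cite[Lemma 3.2]{BV}; inequality \eqref{EqSum} replaces cotype.

\begin{lemma}\label{LemFibers}
If $\Phi\colon\lproe(X)\to\lproe(Y)$ is bounded and linear and \eqref{EqLarge} holds for some $\delta>0$, then $f$ and $g$ are close, and their fibers have uniformly bounded cardinality.
\end{lemma}

\begin{proof}
Lemma~\ref{LemControl} with $r=0$ gives $s$ such that $\partial(g(x),f(x))\leq s$ for all $x$. For $y,z\in Y$, \eqref{EqSum} gives $\sum_x|P_x(y,z)|\leq\|\Phi\|$, so at most $\|\Phi\|/\delta$ points $x$ have $(g(x),f(x))=(y,z)$. Hence a fiber of $f$ or of $g$ has at most $N_Y(s)\|\Phi\|/\delta$ points.
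\end{proof}

The partition below is the one used in \cite{BFV,BV}.

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Take $\delta$, $f$ and $g$ from Lemma~\ref{LemGhost}, and fix $o\in X$. The vectors $\xi_x=\Phi(e_{ox})\delta_{f(x)}$ form a bounded subset of the range of $P_o$, which is finite dimensional by (F3). So there is a finite partition of $X$ such that $\|\xi_x-\xi_{x'}\|\leq\delta/(2\|\Phi\|)$ whenever $x$ and $x'$ lie in the same piece. Since $e_{xx'}=e_{xo}e_{ox'}$, for such $x$ and $x'$ we have
\[
\big|\Phi(e_{xx'})(g(x),f(x'))-P_x(g(x),f(x))\big|\leq\|\Phi(e_{xo})(\xi_{x'}-\xi_x)\|\leq\delta/2,
\]
and so $|\Phi(e_{xx'})(g(x),f(x'))|\geq\delta/2$. By Lemma~\ref{LemControl}, for every $r$ there is $s$ such that $\partial(g(x),f(x'))\leq s$ whenever $x$ and $x'$ lie in the same piece and $d(x,x')\leq r$. By Lemma~\ref{LemFibers}, $g$ is close to $f$, so $f$ is coarse on each piece. By the same lemma, each piece splits into finitely many sets on which $f$ is injective.
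\end{proof}

\subsection{Maps with hereditary range}\label{SubHer}
A subalgebra $B$ of an algebra $A$ is \emph{hereditary} if $BAB\subseteq B$. Suppose that $\Phi$ is a Banach algebra isomorphism from $\lproe(X)$ onto a hereditary Banach subalgebra of $\lproe(Y)$. Then
\[
\Psi(b)=\Phi^{-1}\big(\Phi(1)b\Phi(1)\big)
\]
defines a bounded linear map $\lproe(Y)\to\lproe(X)$. It need not be multiplicative, but Lemma~\ref{LemControl} applies to it. Formula \eqref{EqDual} below is a form of the usual spatial implementation of $\Phi$ (cf.\ \cite[Lemma 2.1]{CL} and \cite[\S3.1]{BV}).

\begin{lemma}\label{LemHer}
For $\Phi$ and $\Psi$ as above, every $P_x$ has rank one, and there are uniformly bounded functions $u_x,v_x\colon Y\to\mathbb C$, for $x\in X$, such that
\begin{equation}\label{EqDual}
\Phi(e_{xx'})(y,z)=u_x(y)v_{x'}(z)=\Psi(e_{zy})(x',x)
\end{equation}
for all $x,x'\in X$ and $y,z\in Y$. If $f$ and $g$ satisfy \eqref{EqLarge} for some $\delta>0$, then $f$ is a coarse embedding.
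\end{lemma}

\begin{proof}
By the definition of $\Psi$,
\begin{equation}\label{EqCorner}
P_{x'}e_{zy}P_x=\Phi\big(e_{x'x'}\Psi(e_{zy})e_{xx}\big)=\Psi(e_{zy})(x',x)\,\Phi(e_{x'x}).
\end{equation}
Fix $o\in X$, and pick $y,z$ with $P_o(y,z)\neq0$. The operator $P_oe_{zy}P_o$ has rank at most one, its $(y,z)$ entry is $P_o(y,z)^2\neq0$, and by \eqref{EqCorner} it is a multiple of $P_o$. So $P_o$ has rank one, say $P_o\xi=\varphi(\xi)\zeta$. Then $\Phi(e_{xx'})=\Phi(e_{xo})P_o\Phi(e_{ox'})$ has rank one as well, and the first equality in \eqref{EqDual} holds with
\[
u_x=\Phi(e_{xo})\zeta\quad\text{and}\quad v_x(z)=\varphi(\Phi(e_{ox})\delta_z).
\]
These functions are bounded by $K=\|\Phi\|\max\{\|\zeta\|,\|\varphi\|\}$. For arbitrary indices, the left side of \eqref{EqCorner} now equals $u_x(y)v_{x'}(z)\Phi(e_{x'x})$, which gives the second equality.

If \eqref{EqLarge} holds, then $|u_x(g(x))|$ and $|v_x(f(x))|$ are at least $\delta/K$. Hence, for all $x,x'\in X$,
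\[
|\Phi(e_{xx'})(g(x),f(x'))|=|\Psi(e_{f(x')g(x)})(x',x)|\geq\delta^2/K^2.
\]
By Lemma~\ref{LemControl} for $\Phi$, a bound on $d(x,x')$ gives a bound on $\partial(g(x),f(x'))$. The same lemma for $\Psi$ gives the converse. As $f$ and $g$ are close by Lemma~\ref{LemFibers}, $f$ is a coarse embedding.
\end{proof}

Lemmas~\ref{LemGhost} and~\ref{LemHer} already prove \cite[Theorem 1.2]{BV}.

\subsection{Injectivity without property A}\label{SubInj}
Here we need a version of Lemma~\ref{LemControl} for blocks of entries.

\begin{lemma}\label{LemBlocks}
Let $\Phi\colon\lproe(X)\to\lproe(Y)$ be a bounded linear map and $\eta>0$. Then there is $s>0$ such that $\|\chi_C\Phi(a)\chi_D\|\leq\eta$ for all finitely supported contractions $a\in\ell_\infty(X)$ and all $C,D\subseteq Y$ with $\partial(C,D)\geq s$.
\end{lemma}

\begin{proof}
Assume there is a counterexample $(a,C,D)$ for every $s$. For a finite $F\subseteq X$, (F2) gives $\sum_{x\in F}\|\chi_CP_x\chi_D\|\leq\eta/2$ once $\partial(C,D)$ is large. Replacing $a$ by $a\chi_{X\setminus F}$ then changes $\chi_C\Phi(a)\chi_D$ by at most $\eta/2$. So we can recursively choose contractions $a_n$ with disjoint finite supports, and sets with $\partial(C_n,D_n)\geq n$, such that $\|\chi_{C_n}\Phi(a_n)\chi_{D_n}\|>\eta/2$. Let $\varphi_n$ be a norm one functional on $\cB(\ell_p(Y))$ norming this operator. By (F2), the functionals
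\[
\mu_n(\lambda)=\varphi_n\Big(\chi_{C_n}\Phi\Big(\sum_k\lambda(k)a_k\Big)\chi_{D_n}\Big),\qquad\lambda\in\ell_\infty,
\]
where the sum is taken pointwise, contradict Lemma~\ref{LemPhillips}.
\end{proof}

Hall's marriage theorem (\cite{Hall}) states that a family $(S_x)_{x\in X}$ of finite sets has an injective choice function if $|\bigcup_{x\in A}S_x|\geq|A|$ for every finite $A\subseteq X$. Its use in this subject, together with the Cantor--Schr\"oder--Bernstein theorem, is due to S. White and R. Willett (\cite{WW}). For $p=2$ and rank preserving maps, Hall's condition is verified by averaging over signs in \cite{ZhangEmb}.

\begin{lemma}\label{LemHall}
If $\Phi\colon\lproe(X)\to\lproe(Y)$ is a bounded homomorphism and \eqref{EqLarge} holds for some $\delta>0$, then $f$ is close to an injective map.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemFibers}, there is an integer $m$ bounding the cardinalities of the fibers of $f$ and $g$. Let $s$ be given by Lemma~\ref{LemBlocks} for $\eta=\delta/(2m^2\|\Phi\|)$. It is enough to check Hall's condition for the closed balls $S_x$ of radius $s$ around $f(x)$.

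Suppose that $A\subseteq X$ is finite and that $B=\bigcup_{x\in A}S_x$ has fewer points than $A$. Comparing dimensions, we find a unit vector $c\in\ell_p(A)$ such that $\xi=\sum_{x\in A}c_xP_x\delta_{f(x)}$ vanishes on $B$. Let $\eps$ be random signs on $A$, so $\Phi(\eps)=\sum_{x\in A}\eps_xP_x$. The vector $w_\eps=\sum_{x\in A}\eps_xc_x\delta_{f(x)}$ is supported in $f(A)$ and has norm at most $m$, and $\xi=\E[\Phi(\eps)w_\eps]$. Therefore
\[
\|\xi\|=\|\chi_{Y\setminus B}\xi\|\leq\E\|\chi_{Y\setminus B}\Phi(\eps)\chi_{f(A)}w_\eps\|\leq\eta m.
\]
On the other hand, $c_xP_x\delta_{f(x)}=P_x\xi=\E[\eps_x\Phi(\eps)\xi]$ for $x\in A$. Evaluating at $g(x)$, and using \eqref{EqLarge} and Jensen's inequality, we reach the contradiction
\[
\delta^p=\sum_{x\in A}\delta^p|c_x|^p\leq\E\sum_{x\in A}\big|(\Phi(\eps)\xi)(g(x))\big|^p\leq m\|\Phi\|^p\|\xi\|^p\leq(\delta/2)^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmHer}]
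(1)$\Rightarrow$(2) An injective coarse embedding $f$ identifies $\ell_p(X)$ with $\ell_p(f(X))$, and it preserves finite propagation in both directions. So it identifies $\lproe(X)$ isometrically with the hereditary subalgebra $\chi_{f(X)}\lproe(Y)\chi_{f(X)}$.

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1) Each $P_x$ has rank one by Lemma~\ref{LemHer}, so Lemma~\ref{LemGhost} provides $f$ and $g$ satisfying \eqref{EqLarge}. Then $f$ is a coarse embedding by Lemma~\ref{LemHer}, and so is the injective map close to it given by Lemma~\ref{LemHall}.
\end{proof}

For isomorphisms, it remains to find large entries without Lemma~\ref{LemGhost}. For $p=2$ this was first done in \cite{BBFKVW} with vector measures, and then in \cite{ZhangIso} with fourth moments of random diagonal unitaries. We use a second moment.

\begin{proof}[Proof of Theorem~\ref{ThmIso}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) hold as above. Let $\Phi\colon\lproe(X)\to\lproe(Y)$ be an isomorphism. Then $\Psi=\Phi^{-1}$, and Lemma~\ref{LemHer} applies to both maps.

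\begin{claim}
$\inf_{y\in Y}\sup_{x\in X}|P_x(y,y)|>0$.
\end{claim}

\begin{proof}
Let $s$ be given by Lemma~\ref{LemBlocks} for $\eta=1/2$. Fix $y\in Y$, and let $B$ be the closed ball of radius $s$ around it. As $\Psi(e_{yy})$ has rank one, (F3) gives $\chi_A\Psi(e_{yy})\to\Psi(e_{yy})$ along the finite sets $A\subseteq X$. Hence $\Phi(\chi_A)e_{yy}\to e_{yy}$, and we can fix a finite $A$ with $|\Phi(\chi_A)(y,y)|\geq3/4$.

Let $\eps$ be random signs on $A$. Then $\Phi(\eps)^2=\Phi(\chi_A)$, and the $(y,y)$ entry of $\Phi(\eps)\chi_{Y\setminus B}\Phi(\eps)$ has modulus at most $\eta^2=1/4$. So
\[
\frac12\leq\big|\E\big[(\Phi(\eps)\chi_B\Phi(\eps))(y,y)\big]\big|=\Big|\sum_{z\in B}\sum_{x\in A}P_x(y,z)P_x(z,y)\Big|.
\]
By \eqref{EqDual}, $P_x(y,z)P_x(z,y)=P_x(y,y)P_x(z,z)$, and by \eqref{EqSum}, $\sum_x|P_x(z,z)|\leq\|\Phi\|$. Thus $\sup_x|P_x(y,y)|\geq1/(2N_Y(s)\|\Phi\|)$.
\end{proof}

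Apply the claim to $\Phi$ and to $\Psi$, noting that $P_x(y,y)=\Psi(e_{yy})(x,x)$ by \eqref{EqDual}. We get $\delta>0$, $f\colon X\to Y$ and $h\colon Y\to X$ such that
\[
|P_x(f(x),f(x))|\geq\delta\quad\text{and}\quad|\Psi(e_{yy})(h(y),h(y))|=|P_{h(y)}(y,y)|\geq\delta
\]
for all $x$ and $y$. So \eqref{EqLarge} holds for $\Phi$ with the maps $f,f$, and for $\Psi$ with the maps $h,h$. In particular, $f$ is a coarse embedding. If $K$ bounds the functions in \eqref{EqDual} and $x=h(y)$, then
\[
|P_x(y,f(x))|=|u_x(y)v_x(f(x))|\geq\delta^2/K^2,
\]
so $f\circ h$ is close to $\mathrm{Id}_Y$ by Lemma~\ref{LemControl}.

Both conclusions persist when $f$ and $h$ are replaced by maps close to them. By Lemma~\ref{LemHall}, we may therefore assume that $f$ and $h$ are injective. The standard proof of the Cantor--Schr\"oder--Bernstein theorem yields a bijection $k\colon X\to Y$ such that each $x$ satisfies $k(x)=f(x)$ or $h(k(x))=x$. In the second case $f(x)=(f\circ h)(k(x))$ is within a fixed distance of $k(x)$. So $k$ is close to $f$, and it is a bijective coarse equivalence.
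\end{proof}

\end{document}
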